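\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.6in,9.3in},centering]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
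\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Instability of pulses in reaction--diffusion systems without gradient structure: A necessary and sufficient condition.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric pulse of a reaction--diffusion system is known to be unstable when the nonlinearity is a gradient. We determine exactly which pulses must be unstable when the nonlinearity is arbitrary, for any number of components and any positive diffusion coefficients. The criterion is an explicit differential equation involving only the profile and the diffusion matrix. A pulse that satisfies it is unstable in every system of which it is a steady state. Any other pulse with a dissipative background can be made stable, without changing its profile, by a H\"older-small perturbation of the nonlinearity. For equal diffusion coefficients the criterion says that the profile lies on a straight line, and we prove the same dichotomy for spatially periodic patterns.
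\end{abstract}

\section{Introduction}

Let $\varphi$ be a nonconstant steady state of the system
\begin{equation}\label{RD}
u_t=Du_{xx}+G(u),\qquad u\in\R^n,\quad x\in\R,
\end{equation}
where $G$ is smooth and $D=\diag\{d_i\}>0$. Its stability is governed by the operator
\[
L=D\frac{d^2}{dx^2}+A(x),\qquad A(x)=\nabla G(\varphi(x)).
\]
The derivative $\psi=\varphi'$ satisfies $L\psi=0$. We ask when the shape of $\varphi$ forces $L$ to have spectrum in the open right half-plane.

For $n=1$, Sturm's theorem shows that a zero of $\psi$ is enough, so all pulses are unstable. Beck, Cox, Jones, Latushkin, McQuighan and Sukhtayev \cite[Theorem 5.5]{BCJLMS} extended this to systems with $G=\nabla F$. Using the Maslov index, they proved that a reflection-symmetric pulse is unstable, and they derived the symmetry from a uniqueness hypothesis. They left open the case of a nongradient $G$. Their motivation was the conjecture that stable Turing patterns require unequal diffusion coefficients, which they proposed to approach by showing that pulses are unstable whenever $D$ is a multiple of the identity.

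Instability criteria for nongradient systems have so far required other structure. For skew-gradient systems there are results of Yanagida \cite{Y}, Chen and Hu \cite{CH}, and Li, Xing and Yang \cite{LXY}; the last of these extends \cite{BCJLMS} and restates the conjecture. The generalized Maslov index of \cite{BCCJM} applies to general systems on an interval, but its eigenvalue count contains a correction term that must be computed separately. In the other direction there are particular examples. Patterns with equal diffusion coefficients were found numerically in \cite{VPHS}. Thual and Fauve \cite{TF} observed that nongradient terms can stabilize pulses of the quintic Ginzburg--Landau equation, an effect analyzed near the gradient limit in \cite{dMS}. Closest in spirit to our work, Veerman and Schneider \cite{VS} stabilize pulses of a singularly perturbed two-component model by control terms that vanish on the pulse.

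Here we settle the question for each individual pulse. We show that only one instability mechanism survives the loss of gradient structure, namely an eigenfunction that is everywhere tangent to the profile. No symmetry, uniqueness, transversality or separation of scales is assumed. For unequal diffusion coefficients the mechanism occurs for some pulses that are not scalar. For equal diffusion coefficients it occurs only for scalar pulses.

\medskip
{\bf Notation:} We write $\langle\cdot\,,\cdot\rangle$ for the Hermitian product on $\C^n$, and $\|\cdot\|$ for the $L^2$ norm over $\R$ or, for periodic problems, over one period. We set $\bH=\{\lambda\in\C:\Re\lambda\ge0\}$ and $\Gamma=\overline{\varphi(\R)}\subset\R^n$. The letters $C$ and $c_0$ denote positive constants that may change from line to line.

\subsection{Main results and plan of the paper}

We consider periodic steady states, with minimal period $P$, and pulses, for which $\varphi(x)\to0$ as $|x|\to\infty$. For pulses we always assume that the background is dissipative.

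\begin{hypothesis}\label{hyp}
$\langle\nabla G(0)u,u\rangle<0$ for every nonzero $u\in\R^n$.
\end{hypothesis}

This implies that $\varphi$ and its derivatives decay exponentially, and that the spectrum of $L$ in $\bH$ consists of eigenvalues. For gradient systems it is exactly the assumption on the background made in \cite{BCJLMS}, and it is hypothesis (H1) of \cite{LXY}. For $D=dI$ it holds, after a linear change of variables, whenever the background is linearly stable.

A steady state is \emph{unstable} if $L$ has spectrum with positive real part. A pulse is \emph{stable} if the only spectrum of $L$ in $\bH$ is an algebraically simple eigenvalue at $0$. For periodic $\varphi$, consider the Bloch problems $Lv=\lambda v$, $v(x+P)=e^{i\theta}v(x)$, with $\theta\in[-\pi,\pi]$. We call $\varphi$ \emph{stable} if their only eigenvalue in $\bH$ is $\lambda=0$ at $\theta=0$, this eigenvalue is algebraically simple, and its continuation satisfies $\Re\lambda(\theta)\le-c_0\theta^2$. These are the usual spectral hypotheses for nonlinear stability; see \cite{H} and \cite{JZ}, respectively.

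A nonlinearity is \emph{compatible} with $\varphi$ if it agrees with $G$ on $\Gamma$, that is, if it also has $\varphi$ as a steady state.

\begin{definition}
The state $\varphi$ is \emph{stabilizable} if, for every $\gamma\in(0,1)$ and every neighborhood $U$ of $\Gamma$, there is an $H\in C_c^\infty(U;\R^n)$, arbitrarily small in $C^{0,\gamma}$, such that $H=0$ on $\Gamma$ and $\varphi$ is stable for the nonlinearity $G+H$. For a pulse we also require that $H=0$ near the origin.
\end{definition}

\begin{definition}
A \emph{tangential mode} of a pulse is a nonzero $v\in H^2(\R;\R^n)$ that has the form $v=a\psi$ on $\{\psi\ne0\}$, where the scalar function $a$ satisfies
\begin{equation}\label{tang}
D(a''\psi+2a'\psi')=\lambda a\psi\qquad\text{for some }\lambda>0.
\end{equation}
\end{definition}

Equation \eqref{tang} does not involve $G$.

\begin{theorem}\label{main}
Let $\varphi$ be a pulse of \eqref{RD} satisfying Hypothesis \ref{hyp}. If $\varphi$ has a tangential mode, then it is unstable for every compatible nonlinearity. Otherwise it is stabilizable.
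\end{theorem}

\begin{theorem}\label{equal}
Let $D=dI$, and let $\varphi$ be a nonconstant periodic steady state or a pulse satisfying Hypothesis \ref{hyp}. If $\Gamma$ lies on a straight line, then $\varphi$ is unstable for every compatible nonlinearity. Otherwise it is stabilizable.
\end{theorem}

For example, $(\sech x,\sech^2x)$ is a symmetric pulse of a gradient system, so by \cite{BCJLMS} it cannot be stable in any such system. It is unstable for \emph{all} compatible nonlinearities if and only if $3d_1=5d_2$. Likewise, $(\cos x,\cos2x)$ is a stable steady state of a system with $D=I$ and polynomial $G$; see Corollary \ref{ex}. Thus the conjecture on equal diffusion coefficients, read as a statement about symmetric pulses or symmetric periodic patterns, fails for every profile that is not scalar. This does not conflict with the elementary fact that equal diffusion cannot destabilize a homogeneous state.

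\begin{remark}
The range $\gamma<1$ is optimal, because an unstable eigenvalue survives $C^1$-small compatible perturbations. We do not classify periodic states for unequal diffusion coefficients, nor pulses whose background is stable but not dissipative.
\end{remark}

The proofs treat the stabilization as a control problem. A compatible change of $G$ replaces $A$ by $A+B$, where $B\psi=0$. Strong damping normal to $\Gamma$ reduces the eigenvalue problem to a scalar equation, which is still unstable when $\varphi$ is symmetric. We therefore leave one normal component undamped on a few very short intervals. There it can be made to imitate any finite system of relaxation equations, which acts on the scalar equation as a dynamic feedback. Since $B$ must be even, the same feedback has to stabilize both even and odd perturbations. We solve this problem by interpolation, adapting the idea behind strong and simultaneous stabilization in control theory \cite{YBL,V}.

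Section \ref{s:model} introduces the scalar problem with feedback. Section \ref{s:real} shows that its stability can be transferred to \eqref{RD}. Theorem \ref{main} is proved in Section \ref{s:pulse}, and Theorem \ref{equal} in Section \ref{s:equal}.

\section{The tangential equation: A scalar model for the spectrum}\label{s:model}

\subsection{Geometry of the profile}

A \emph{symmetry} is a translation or reflection of $\R$ that preserves $\varphi$. If $\psi(x_0)=0$, uniqueness for the steady state equation shows that $\varphi$ is even about $x_0$ and that $\psi'(x_0)\ne0$. We then call $\varphi$ \emph{symmetric} and take $x_0=0$. The zero set of $\psi$ is then $\{0\}$ for a pulse, and $\ell\mathbb Z$, with $\ell=P/2$, for a periodic state. In all cases we write
\[
\psi=\rho T,\qquad |T|=1,\qquad m=\rho^2,\qquad k=\langle D\psi,\psi\rangle,
\]
with $\rho$ and $T$ smooth. In the symmetric case $T$ is even, and $\rho$ is odd with $\rho'(0)>0$. A point $x$ is \emph{curved} if $\psi(x)$ and $\psi'(x)$ are linearly independent. Curved points exist unless $T$ is constant, that is, unless $\Gamma$ lies on a line.

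The curve $\Gamma$ may intersect or retrace itself. Remove from it the critical values of $\varphi$ and, for a pulse, the origin. Let $\Gamma_0$ be the set of remaining points near which $\Gamma$ is an embedded arc. We call $x$ a \emph{site} if $\varphi(x)\in\Gamma_0$ and, for all $x'$ near $x$, the fiber $\varphi^{-1}(\varphi(x'))$ is the orbit of $x'$ under the symmetries.

\begin{lemma}\label{geom}\leavevmode
\begin{itemize}
\item[(i)] The set $\varphi^{-1}(\Gamma_0)$ is open and dense, and each curved point in it is a site.
\item[(ii)] Let $B=\hat B\circ\varphi$, where $\hat B\in C_c^\infty(\Gamma_0;\R^{n\times n})$ and $B\psi=0$. If $L+B$ has the spectral properties that define stability, then $\varphi$ is stabilizable.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The removed points have a discrete preimage. Off this preimage, the number of points in the fiber through $x$ (modulo $P$ in the periodic case) is finite and upper semicontinuous. It is therefore locally constant on a dense open set. For $x$ in this set, every strand of $\Gamma$ through $\varphi(x)$ contains $\varphi(x')$ for all $x'$ near $x$. The strands thus coincide near $\varphi(x)$, so $\varphi(x)\in\Gamma_0$. Openness is clear.

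Now let $x$ be curved and $\varphi(x')=\varphi(x)\in\Gamma_0$. There is a local diffeomorphism $\xi$ with $\xi(x)=x'$ and $\varphi\circ\xi=\varphi$. The steady state equation gives $\psi'(x')=\psi'(x)$, so
\[
\psi(x)=\xi'\psi(x'),\qquad \psi'(x)=\xi'^2\psi'(x)+\xi''\psi(x').
\]
Hence $\xi'(x)=\pm1$, and by uniqueness a symmetry maps $x$ to $x'$.

(ii) Let $\pi$ be the nearest-point projection onto $\Gamma_0$, which is smooth near the support of $\hat B$. Let $\vartheta\in C_c^\infty(-1,1)$ equal $1$ near $0$. For small $\eta$, put
\[
H(u)=\vartheta\big(|u-\pi u|^2/\eta^2\big)\hat B(\pi u)(u-\pi u),
\]
extended by zero. On $\Gamma$ we have $H=0$ and $\nabla H=\hat B$, because $\hat B$ annihilates the tangent line. Moreover $|H|\le C\eta$ and $|\nabla H|\le C$, so $H\to0$ in $C^{0,\gamma}$ as $\eta\to0$.
\end{proof}

Define the scalar operator $\cS s=\langle L(sT),T\rangle$. It has the form $\cS s=(\frac km s')'+Vs$, where $k/m=\langle DT,T\rangle>0$ and $V$ are smooth and real. Where $\rho\ne0$ we write $a=s/\rho$, so that $sT=a\psi$ and
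\begin{equation}\label{Lapsi}
L(a\psi)=D(a''\psi+2a'\psi'),\qquad \rho\,\cS s=(ka')'.
\end{equation}

For a pulse and large $x$, Hypothesis \ref{hyp} and the bound $|\psi''|\le C|\psi|$ give
\[
-\langle D\psi',\psi\rangle(x)=\int_x^\infty\big(\langle D\psi',\psi'\rangle-\langle A\psi,\psi\rangle\big)\ge c_0\int_x^\infty|\psi'||\psi''|\ge \frac{c_0}2|\psi'(x)|^2,
\]
and similarly at $-\infty$. So $|\psi'|\le C|\psi|$ near infinity. In particular $T'$ is bounded, and $sT\in H^1$ if and only if $s\in H^1$. The quadratic form of $-\cS$ satisfies
\begin{equation}\label{garding}
\fq(s):=\int\big(\langle D(sT)',(sT)'\rangle-\langle AT,T\rangle|s|^2\big)\ge c_0\|s\|_{H^1}^2-C\|s\|^2_{L^2(J_0)}
\end{equation}
for a compact interval $J_0$. The same holds over a period when $\varphi$ is periodic.

\subsection{The model problem}

A \emph{node} consists of a site $x_0$, a vector $N\in\R^n$ satisfying
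\begin{equation}\label{N}
\langle DN,\psi\rangle=0,\qquad\langle DN,N\rangle=1
\end{equation}
at $x_0$, and two rational functions $R_\pm(\lambda)=\sum_jg_j^\pm/(\lambda-\mu_j^\pm)$. Each has distinct real poles and real residues, and may be zero. We put
\begin{equation}\label{ks}
\kappa=2\langle D\psi',N\rangle/k,\qquad\sigma=\langle\psi,N\rangle,\qquad\nu=|N|^2.
\end{equation}
At a curved site, $N$ can be chosen with $\kappa\ne0$.

A \emph{model} has finitely many nodes, at distinct sites in $(0,\infty)$ for a symmetric pulse or in $(0,\ell)$ for a symmetric periodic state. If $\varphi$ is not symmetric, there are no nodes. The unknowns are a continuous function $s$, numbers $z_j^\pm$ at each node, and a constant $c\in\C$. Away from the nodes we require $\cS s=\lambda s+c\rho$. Where $\rho\neq0$, this reads
\begin{equation}\label{model}
p=ka',\qquad p'=m(\lambda a+c).
\end{equation}
At a node, with $p_\pm=p(x_0\pm)$, we require
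\begin{equation}\label{node}
p_+-p_-=\sum_{\pm}\sum_j g_j^\pm z_j^\pm,\qquad(\lambda-\mu_j^\pm)z_j^\pm=y_\pm:=\kappa p_\pm-\sigma(\lambda a+c).
\end{equation}
Away from the poles this is the condition $p_+-p_-=R_-y_-+R_+y_+$. Each node is also copied to its images under the symmetries. This means that the translated or reflected solution must satisfy \eqref{node}, with its own variables $z$, where a reflection changes the sign of $c$.

We compare the model with the equation $(L+B-\lambda)v=c\psi$, where $B\psi=0$. The multiples of $(s,z)=(\rho,0)$, respectively of $v=\psi$, are solutions for every $\lambda$ and a suitable $c$. We call them \emph{trivial}. For either problem we define two sets.
\begin{itemize}
\item $\Sigma$ is the set of $\lambda$ for which, for some $c$, there is a nontrivial solution that lies in $H^1(\R)$ (for a pulse) or is $P$-periodic (for a periodic state).
\item For a periodic state, $\cB$ is the set of $(\lambda,\theta)\in\C^2$ for which there is a nonzero solution with $c=0$ that is multiplied by $e^{i\theta}$ under translation by $P$.
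\end{itemize}
If $\lambda\ne0$ we can arrange $c=0$ by adding a trivial solution. The purpose of $c$ is to detect a Jordan block at $\lambda=0$.

\begin{definition}
For a pulse, \emph{condition} (S) means that $\Sigma\cap\bH=\varnothing$. For a periodic state, it means that there are $r,\theta_0,d_*>0$, with $r\ge2d_*\theta_0^2$, such that:
\begin{itemize}
\item[(S1)] $\Sigma$ contains no $\lambda$ with $|\lambda|\le r$;
\item[(S2)] if $(\lambda,\theta)\in\cB$, $\lambda\in\bH$ and $\theta\in[-\pi,\pi]$, then $|\lambda|<r$ and $|\theta|<\theta_0$;
\item[(S3)] if $(\lambda,\theta)\in\cB$, $|\lambda|\le r$ and $|\theta|\le\theta_0$, then $|\lambda+d_*\theta^2|<d_*\theta_0^2/2$.
\end{itemize}
\end{definition}

With the constants fixed, (S) says that $\Sigma$ and $\cB$ avoid certain \emph{closed} sets. This will allow us to use compactness arguments.

\begin{lemma}\label{Sstable}
Let $B$ be as in Lemma \ref{geom}(ii). If $L+B$ satisfies {\rm(S)}, then $\varphi$ is stabilizable.
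\end{lemma}

\begin{proof}
For a pulse this follows directly from Lemma \ref{geom}. In the periodic case, (S3) excludes Bloch eigenvalues on $|\lambda|=r$ for $|\theta|\le\theta_0$. By (S1), this circle encloses only a simple eigenvalue $0$ when $\theta=0$. It therefore encloses exactly one eigenvalue $\lambda(\theta)$, which is analytic in $\theta$. The function $\frac12(\lambda(\theta)+\lambda(-\theta))+d_*\theta^2$ vanishes to second order at $0$. By (S3) and the Schwarz lemma, it is bounded by $d_*|\theta|^2/2$. For real $\theta$ we have $\lambda(-\theta)=\overline{\lambda(\theta)}$, so $\Re\lambda(\theta)\le-d_*\theta^2/2$. By (S2) there is no other spectrum in $\bH$.
\end{proof}

\section{Controlling the spectrum of $L$ via the model}\label{s:real}

The following theorem reduces our task to the design of a model.

\begin{theorem}\label{transfer}
If some model satisfies {\rm(S)}, then $\varphi$ is stabilizable.
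\end{theorem}

The proof passes through an intermediate problem that depends on a small parameter $\eps$. The constants in (S) are kept fixed throughout.

\subsection{Construction of the feedback}

Near each node extend $N$ smoothly so that \eqref{N} holds, and regard $\kappa,\sigma,\nu$ as functions of $x$. If $R_\pm$ has $l\ge1$ poles, we assign to it the \emph{window}
\[
x=x_0\pm\eps(l+3-t),\qquad 0<t<l+2.
\]
Note that $t$ increases toward the node. The windows, and everything constructed in them, are copied by the symmetries. Let $S(x)$ be the span of $T$ and $N$ in the windows, and the span of $T$ elsewhere. The \emph{window problem} is to find $v\in H^1_{\rm loc}$, with $v(x)\in S(x)$, such that
\begin{equation}\label{weak}
\int\langle Dv',\tilde v'\rangle=\int\langle(A+B-\lambda)v-c\psi,\tilde v\rangle
\end{equation}
for all compactly supported $\tilde v\in H^1$ with $\tilde v(x)\in S(x)$. The sets $\Sigma$ and $\cB$ are defined for it as before.

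Write $v=sT+bN$, where $b$ vanishes outside the windows and at their endpoints. Outside the windows, $\cS s=\lambda s+c\rho$. Near a node we pair the equation with $\psi$ and with $N$. Differentiating \eqref{N} gives $2\langle DN',\psi\rangle=-k\kappa$ and $\langle DN',N\rangle=0$. With
\[
p=k(a'-\kappa b),\qquad y=\kappa p-\sigma(\lambda a+c),
\]
we find that $p$ is continuous and that
\begin{align}
p'&=m(\lambda a+c)+\lambda\sigma b+\alpha b,\label{peq}\\
b''+\beta b&=\lambda\nu b-y\qquad\text{in the windows}.\label{beq}
\end{align}
Here $\alpha=-(k\kappa)'-\langle(L+B)N,\psi\rangle$ and $\beta=k\kappa^2+\langle(L+B)N,N\rangle$. Since $\psi$ and $N$ are independent, any smooth real $\alpha,\beta$ on the closed windows arise from a matrix $B$ with $B\psi=0$. Since the nodes are sites, $B$ can be taken as in Lemma \ref{geom}(ii).

We now choose $\alpha$ and $\beta$ in one window. In the variable $t$, define the wells $I_1=[1,2]$ and $I_j=[j+1,j+1+\eps]$ for $2\le j\le l$. They leave $l+1$ gaps, numbered $0,\dots,l$, whose lengths tend to $1$. Given $\gamma_0,\dots,\gamma_l>0$, let $\chi>0$ be a smooth function with
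\[
\chi=1\ \text{ on }I_1,\qquad\chi=\eps^{-1/2}\ \text{ on }I_2,\dots,I_l,\qquad\chi=\eps\sqrt{\gamma_j}\ \text{ on the $j$th gap},
\]
except in layers of length $\eps^2$ adjacent to the wells, where it is monotone. As $\eps\to0$, the integral $\int\chi^2dt$ tends to $1$ over each well and to $0$ over each gap, while $\chi\to\mathbf 1_{I_1}$ in $L^1(dt)$. Set
\[
\alpha=\eps^{-1}\hat g(t)\chi,\qquad\beta=-\chi_{xx}/\chi+\hat\mu(t),
\]
where $\hat g$ and $\hat\mu$ are fixed smooth functions, equal to constants $\hat g_j$ and $\hat\mu_j$ near $I_j$.

To fix the constants, let $\Lambda=\nu(x_0)\diag\{\mu_j^\pm\}$ and $\mathbf 1=(1,\dots,1)^\top$. The poles are distinct, so the vectors $\mathbf 1,\Lambda\mathbf 1,\dots,\Lambda^{l-1}\mathbf 1$ are independent. Orthonormalizing them gives an orthogonal matrix $O$ such that $Oe_1=\mathbf 1/\sqrt l$ and $J=O^\top\Lambda O$ is tridiagonal with positive off-diagonal entries. Take $\gamma_0=\gamma_l=1$ and $\gamma_j=J_{j,j+1}$ for $0<j<l$, and set
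\begin{equation}\label{const}
\hat\mu_j=J_{jj}+\gamma_{j-1}+\gamma_j\pm\tfrac12\delta_{j1}\kappa(x_0)\hat g_1,\qquad (\hat g_j)=\nu(x_0)\sqrt l\,O^\top(g_j^\pm).
\end{equation}

\begin{lemma}\label{window}
If the model satisfies {\rm(S)}, then so does the window problem for all small $\eps$.
\end{lemma}

\begin{proof}
Suppose not. Along a sequence $\eps\to0$ there are then solutions whose parameters lie in one of the closed sets excluded by (S). Put $X=\eps^{-1/2}\|b\|$, and write $b=\chi Z$ in the windows. Uniformly in $\eps$,
\begin{equation}\label{basic}
\int|\alpha b|\,dx\le CX,\qquad \mathfrak e(b):=\int\big(|b'|^2-\beta|b|^2\big)=\int\big(\chi^2|Z_x|^2-\hat\mu|b|^2\big)\ge-C\|b\|^2.
\end{equation}
If $c=0$ or $v\perp\psi$, testing with $v$ gives
\begin{equation}\label{energy}
\fq(s)+\mathfrak e(b)+\lambda\|v\|^2=\int\big(k\kappa b\bar a'+\kappa p\bar b-\alpha b\bar a\big),
\end{equation}
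where $\|v\|^2$ is comparable to $\|s\|^2+\|b\|^2$. For nonreal $\theta$ we test instead with $\varpi v$, where $\varpi>0$ is constant near the nodes and $\varpi(x+P)=e^{2\Im\theta}\varpi(x)$. This inserts a bounded positive weight and adds a term $O(\|s\|\,\|s\|_{H^1})$.

\emph{Step 1: $\lambda$ is bounded.} If $|\lambda|$ is large, then $\lambda\in\bH$ and $\theta$ is real, and we may take $c=0$. Let $\cN^2=\|s\|_{H^1}^2+|\lambda|(\|s\|^2+\|b\|^2)$. The real and imaginary parts of \eqref{energy}, with \eqref{garding} and \eqref{basic}, give $\cN^2\le CX\|s\|_\infty$. In particular $X>0$. Since $\|s\|_\infty^2\le C\|s\|\,\|s\|_{H^1}\le C|\lambda|^{-1/2}\cN^2$, we obtain
\[
\cN\le C|\lambda|^{-1/4}X,\qquad\|s\|_\infty\le C|\lambda|^{-1/2}X.
\]
On a fixed interval around each node, \eqref{peq} yields
\[
\|p\|_\infty\le C\big(\|p\|_{L^1}+\|p'\|_{L^1}\big)\le C\big(|\lambda|^{1/2}\cN+X\big)\le C|\lambda|^{1/4}X.
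\]
So $\|y\|_\infty\le C|\lambda|^{1/2}X$ there. Testing \eqref{beq} with $b$ and using \eqref{basic} gives $|\lambda|\,\|b\|\le C\eps^{1/2}\|y\|_\infty$. Hence $|\lambda|X\le C|\lambda|^{1/2}X$, which bounds $\lambda$.

\emph{Step 2: Compactness.} If the solutions correspond to points of $\Sigma$, we now take $v\perp\psi$. Normalize by $\|s\|_{H^1}+X=1$. The equation away from the nodes shows that $c$ is bounded. Then \eqref{peq} shows that $p$ and $y$ are bounded near the nodes. Along a subsequence, $\lambda,\theta,c$ converge, and $s$ converges weakly in $H^1$ and locally uniformly. The limit solves $\cS s=\lambda s+c\rho$ away from the nodes. As $p'$ is bounded near the nodes outside the windows, the values of $p$ at the outer ends of the windows tend to the one-sided values $p_\pm$ of the limit.

In a window, \eqref{beq} is equivalent to
\begin{equation}\label{ZQ}
Z_t=\eps^2\chi^{-2}Q,\qquad Q_t=(\lambda\nu-\hat\mu)\chi^2Z-\chi y.
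\end{equation}
Multiplying the second equation by $\bar Z$ gives $\int\eps^{-2}\chi^2|Z_t|^2dt\le C$. Thus $Z$ is bounded in $H_0^1(0,l+2)$, and we may assume that it converges uniformly. Also $Q$ is bounded in $L^2(0,\frac12)$ and $Q_t$ is bounded in $L^1$, so $Q$ is uniformly bounded.

\emph{Step 3: The limit solves the model.} By \eqref{ZQ}, $Z$ tends to a constant $Z_j$ on $I_j$, and $Q$ tends to $\gamma_j(Z_{j+1}-Z_j)$ on the $j$th gap, where $Z_0=Z_{l+1}=0$. By \eqref{peq}, in the limit $p$ is constant on the gaps, increases by $\hat g_jZ_j$ as $x$ crosses $I_j$, and is affine on $I_1$. Therefore
\[
\int\chi y\,dt\to y_\pm\mp\tfrac12\kappa(x_0)\hat g_1Z_1,
\]
and only $I_1$ contributes to this integral. Integrating $Q_t$ over each well and using \eqref{const}, we obtain
\[
\lambda\nu(x_0)\mathbf Z=J\mathbf Z+y_\pm e_1,\qquad\mathbf Z=(Z_1,\dots,Z_l)^\top.
\]
The variables $z^\pm=\nu(x_0)\sqrt l\,O\mathbf Z$ thus satisfy \eqref{node}.

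Suppose that the limit $(s,z)$ is zero. Then $X\to0$, because $X^2$ tends to the sum of $|\mathbf Z|^2$ over the windows. The real part of \eqref{energy} and \eqref{garding} then give $\|s\|_{H^1}\to0$, contrary to the normalization. So the limit is nonzero. If $v\perp\psi$, the limit satisfies $s\perp\rho$ and is therefore nontrivial. Its parameters lie in the same closed set, which contradicts (S) for the model.
\end{proof}

\subsection{Damping the normal directions}

\begin{proof}[Proof of Theorem \ref{transfer}]
Fix $\eps$ and $B$ as in Lemma \ref{window}. Let $\Gamma_1$ be $\Gamma_0$ with the images of the window endpoints removed. Choose nonnegative $\omega_j\in C_c^\infty(\Gamma_1)$ tending to $+\infty$ locally uniformly. Let $\Pi(x)$ be the orthogonal projection onto $S(x)^\perp$, and put $W_j=(\omega_j\circ\varphi)\Pi$. On $\varphi^{-1}(\Gamma_1)$ the projection $\Pi$ is a smooth function of $\varphi(x)$, so $B-W_j$ is as in Lemma \ref{geom}(ii). By Lemma \ref{Sstable}, it suffices to show that $L+B-W_j$ satisfies (S) for large $j$.

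If not, we obtain solutions $v_j$ with excluded parameters and $\|v_j\|=1$, such that $v_j\perp\psi$ (for $\Sigma$) or $c_j=0$ (for $\cB$). Then
\begin{equation}\label{pen}
\int\langle Dv_j',v_j'\rangle+\int\langle W_jv_j,v_j\rangle+\lambda_j=\int\langle(A+B)v_j,v_j\rangle,
\end{equation}
with the same modification as before for nonreal $\theta$. Since $\Re\lambda_j$ is bounded below, this bounds $\lambda_j$, $\|v_j\|_{H^1}$ and $\int\langle W_jv_j,v_j\rangle$. Testing with $\psi$ bounds $c_j$, because $W_j$ is symmetric and $W_j\psi=0$.

A subsequence converges weakly in $H^1$ and locally uniformly to some $v$. We have $\Pi v=0$ on the dense set $\varphi^{-1}(\Gamma_1)$, so $v(x)\in S(x)$ for all $x$ by continuity. The test functions in \eqref{weak} are annihilated by $W_j$, so $v$ solves the window problem. In the periodic case $\|v\|=1$. For a pulse, the real part of \eqref{pen} and Hypothesis \ref{hyp} give $0\le-c_0+C\|v_j\|^2_{L^2(J_0)}$ for a fixed compact interval $J_0$. In both cases $v\ne0$. Orthogonality to $\psi$ is preserved in the limit, so we have contradicted Lemma \ref{window}.
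\end{proof}

\section{Stabilizing pulses via interpolation}\label{s:pulse}

Let $\cR$ be the real span of the functions $(\lambda-\mu)^{-1}$ with $\mu<0$. The next lemma finds one feedback that stabilizes two problems.

\begin{lemma}\label{interp}
Let $\bM(\lambda)$ be a $2\times2$ matrix, holomorphic near $\bH$ and real for real $\lambda$. Let $\bE=\bM\mathbf e$ for a fixed $\mathbf e\in\R^2$. Assume the following.
\begin{itemize}
\item[(a)] For large $|\lambda|$ in $\bH$ we have $|\bM^{\pm1}|\le e^{C\sqrt{|\lambda|}}$, $E_i\ne0$ and $|M_{ij}|\le C|\lambda E_i|$. For large real $\lambda$ we have $E_i>0$.
\item[(b)] Every zero of $\det\bM$ in $\bH$ is real and simple, and there the range of $\bM$ is spanned by a vector with positive entries.
\end{itemize}
Then there is an $\bR\in\cR^2$ such that neither entry of $\bE+\bM\bR$ vanishes in $\bH$. This property persists under perturbations of $\bR$ that are small in the norm $\sup_\bH|(1+\lambda)\bR|$.
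\end{lemma}

\begin{proof}
By (a), $E_i$ and $\det\bM$ have finitely many zeros in $\bH$. Let $\lambda_{ij}$ be those of $E_i$, with multiplicity, and set
\[
U_i=E_i\,e^{h_i}\prod_j\frac{\lambda+1}{\lambda-\lambda_{ij}},
\]
where $h_i$ is a real polynomial in $(1+\lambda)^{-1}$ without constant term. Then $U_i$ has no zeros in $\bH$, it is positive on $[0,\infty)$, and $E_i/U_i\to1$ at infinity. By (b) and polynomial interpolation, we can choose the $h_i$ so that $\mathbf U=(U_1,U_2)^\top$ lies in the range of $\bM$ at each zero of $\det\bM$. These zeros are simple, so $\bM^{-1}\mathbf U$ is holomorphic near $\bH$.

Put $\Theta=\exp(-\eta(1+\lambda)^{3/4})$ and $\bR^*=\Theta\,(\bM^{-1}\mathbf U-\mathbf e)$. For each $\eta>0$, (a) shows that $\lambda\bR^*\to0$ at infinity. Moreover
\[
(\bE+\bM\bR^*)_i/U_i=1+(1-\Theta)(E_i/U_i-1).
\]
We have $|\Theta|\le1$, and $\Theta\to1$ locally uniformly as $\eta\to0$. For small $\eta$ the right side is therefore within $1/2$ of $1$ on all of $\bH$. Since $|M_{ij}/U_i|\le C|1+\lambda|$, it remains to approximate $\bR^*$ by elements of $\cR^2$ in the stated norm.

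The map $\lambda\mapsto(\lambda+2)^{-1}$ takes $\bH\cup\{\infty\}$ onto a closed disc. So $(1+\lambda)\bR^*$ is a uniform limit of real polynomials in $(\lambda+2)^{-1}$ without constant term. Each power $(\lambda+2)^{-j}$ is a uniform limit of products of $j$ factors $(\lambda-\mu)^{-1}$ with distinct real $\mu$ near $-2$. Dividing by $1+\lambda$ and taking partial fractions completes the proof.
\end{proof}

\subsection{The characteristic functions}

We use the standard Liouville--Green estimate for $\cS s=\lambda s$; see \cite{O}. On a fixed interval $[x^-,x^+]$ with $\rho(x^\pm)\ne0$, every solution satisfies
\begin{equation}\label{LG}
p(x^\pm)=\pm\big(\sqrt{\lambda km}\,a\big)(x^\pm)+o\big(|\lambda|^{1/2}\big)\max\{|a(x^-)|,|a(x^+)|\}
\end{equation}
as $|\lambda|\to\infty$ in $\bH$, uniformly over solutions.

Suppose that $\varphi$ is symmetric. Let $s_e$ and $s_o$ be the even and odd solutions of $\cS s=\lambda s$ with $s_e(0)=1$ and $s_o'(0)=\rho'(0)$. Define $a_i$ and $p_i$ accordingly for $i\in\{e,o\}$. These are entire in $\lambda$ and of size $O(e^{C\sqrt{|\lambda|}})$. The Wronskian $w=a_ep_o-a_op_e$ is a positive constant, and $p_o=\lambda\int_0^xma_o$. At $\lambda=0$ we have $a_o=1$ and $p_e=-w$. Fix $x>0$, with $x<\ell$ in the periodic case. Then $a_i(x)>0$ for large real $\lambda$, and \eqref{LG} on $[-x,x]$ gives
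\begin{equation}\label{asym}
p_i\sim\sqrt{\lambda km}\,a_i\ne0\qquad\text{as }|\lambda|\to\infty\text{ in }\bH.
\end{equation}

Now let $\varphi$ be a symmetric pulse, and let $\cS_x$ be the Dirichlet realization of $\cS$ on $(x,\infty)$. The form of $-\cS_x$ is $\int k|a'|^2$, so this operator is nonnegative and has no kernel. Its essential spectrum is positive by \eqref{garding}, so it is strictly positive. For $\lambda\in\bH$, the solutions of $\cS s=\lambda s$ in $H^1(x,\infty)$ are therefore the multiples of $\rho-\lambda(\lambda-\cS_x)^{-1}\rho$. We write $(a_\infty,p_\infty)$ for a nonzero one. As $x$ is arbitrary, $a_\infty$ has no zeros in $(0,\infty)$, and
\begin{equation}\label{stielt}
p_\infty=-\lambda\fm\,a_\infty,\qquad\fm(x,\lambda):=\frac1{a_\infty(x)}\int_x^\infty ma_\infty=\int\frac{t}{t+\lambda}\,d\varrho_x(t).
\end{equation}
Here $\varrho_x$ is the spectral measure of $\rho$ for $-\cS_x$. Thus $\fm$ is holomorphic near $\bH$. In $\bH$ it has positive real part, it is real only for real $\lambda$, and there $\partial_\lambda\fm<0$. Integration by parts gives $\Re(p_\infty\bar a_\infty)\le0$, so $|a_\infty|$ is nonincreasing. Hence \eqref{LG} gives $\lambda\fm\sim\sqrt{\lambda km}$.

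Our models will have a main node at $x_1$ and possibly an auxiliary node at $x_0<x_1$. The auxiliary node has coefficients $\kappa_0,\sigma_0$ and functions $R_-=R_0\in\cR$, $R_+=0$; we set $R_0=0$ if it is absent. Continue $(a_i,p_i)$ across $x_0$ by the jump condition with $c=0$. This multiplies the Wronskian by $1+\kappa_0R_0$. Since $R_0=O(1/\lambda)$, \eqref{asym} holds at $x_0+$. By \eqref{LG} we then have $a_i(x_0)=o(|a_i(x_1)|)$, and \eqref{asym} holds at $x_1-$ as well. Positivity for large real $\lambda$ also persists. Define
\begin{equation}\label{F}
F_i=p_i+\lambda\fm a_i+R_-(\kappa p_i-\lambda\sigma a_i)-R_+\lambda(\kappa\fm+\sigma)a_i,
\end{equation}
with all quantities evaluated at $x_1-$. Note that $F_o$ is divisible by $\lambda$.

\begin{lemma}\label{char}
Suppose $\lambda\in\bH$ is not a pole of $R_\pm$. If neither $F_e$ nor $F_o/\lambda$ vanishes at $\lambda$, then $\lambda\notin\Sigma$.
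\end{lemma}

\begin{proof}
Split a solution into its even and odd parts. The even part has $c=0$, and for $\lambda\ne0$ we may assume the same of the odd part. A solution of parity $i$ with $c=0$ equals $c_1a_i$ on $(0,x_1)$ and is a multiple of $a_\infty$ on $(x_1,\infty)$. The jump condition at $x_1$ is $c_1F_i=0$, so the solution vanishes.

It remains to consider the odd part at $\lambda=0$. It has $p=c\,\partial_\lambda p_o|_{\lambda=0}$ on $(0,x_1)$ and $p=-c\int_x^\infty m$ on $(x_1,\infty)$. The jump condition is $cF_o'(0)=0$. So $c=0$ and $p=0$, and the solution is trivial.
\end{proof}

Write \eqref{F} as $(F_e,F_o/\lambda)^\top=\bE+\bM(R_-,R_+)^\top$. If $\kappa\ne0$, then
\begin{equation}\label{det}
\bE=\bM\,(1/\kappa,-1/\kappa)^\top,\qquad\det\bM=\kappa w\,(\kappa\fm+\sigma)(1+\kappa_0R_0).
\end{equation}
For large $|\lambda|$ we have $p_i+\lambda\fm a_i\sim2\sqrt{\lambda km}\,a_i$ and $|\det\bM|\ge c_0|\lambda|^{-1/2}$. Hence condition (a) of Lemma \ref{interp} holds whenever $\kappa\ne0$.

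We say that a pair $(x,N)$ is \emph{blind} at $\lambda$ if $\kappa\fm(x,\lambda)+\sigma=0$. By \eqref{stielt}, a pair with $\kappa\ne0$ is blind at no more than one $\lambda\in\bH$. That value is a real, simple zero of $\kappa\fm+\sigma$, and there is none if $\sigma=0$.

\begin{lemma}\label{blind}
Let $\varphi$ be a symmetric pulse with a curved point. Suppose that, for some fixed $\lambda\ge0$, the pair $(x,N)$ is blind at $\lambda$ for every curved site $x>0$ and every $N$ satisfying \eqref{N}. Then $\varphi$ has a tangential mode.
\end{lemma}

\begin{proof}
On $(0,\infty)$ take $a=a_\infty>0$, and put
\[
q=-\int_x^\infty ma,\qquad h=q/k<0,\qquad\mathbf r=D(h'\psi+2h\psi')-a\psi.
\]
Then $a'=\lambda h$, $\langle\mathbf r,\psi\rangle=q'-ma=0$ and $\langle\mathbf r,N\rangle=-a(\kappa\fm+\sigma)$. By Lemma \ref{geom}(i), $\mathbf r=0$ on the closure of the set of curved points in $(0,\infty)$. On a complementary interval $T$ is constant, and $\mathbf r$ vanishes at an endpoint lying in $(0,\infty)$. This forces $T$ to be an eigenvector of $D$. Then $\mathbf r$ is both parallel and orthogonal to $T$ on that interval. Hence $\mathbf r=0$ on all of $(0,\infty)$.

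In components, $2d_ih\psi_i'=(a-d_ih')\psi_i$. So each $T_i$ vanishes either everywhere or nowhere on $(0,\infty)$, and any two nonzero components satisfy
\begin{equation}\label{ratio}
\big(\log|T_i/T_j|\big)'=\frac12\Big(\frac1{d_i}-\frac1{d_j}\Big)\frac km\,\frac{q'}q.
\end{equation}
The function $s=\rho a$ extends to a smooth solution of $\cS s=\lambda s$ on $\R$. We have $q'=\rho s$ and $q(0)<0$, so the right side of \eqref{ratio} is bounded near $0$. Since $|T|=1$, no nonzero component of $T$ vanishes at $0$. The left side of \eqref{ratio} is therefore smooth and odd near $0$.

As $T$ is not constant, we may choose nonzero components with $d_i\ne d_j$. Now $k/m$ and $q$ are constant up to $O(x^2)$, while
\[
q'=\rho'(0)\big(s(0)x+s'(0)x^2\big)+O(x^3).
\]
The coefficient of $x^2$ in \eqref{ratio} must vanish, so $s'(0)=0$ and $s$ is even. This excludes $\lambda=0$, for which $s$ is a multiple of $\rho$. Finally, $\lambda\mathbf r=0$ is \eqref{tang}, so $sT$ is a tangential mode.
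\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Theorem \ref{main}]
Identity \eqref{Lapsi} holds for every compatible nonlinearity. A tangential mode is therefore always an eigenfunction with a positive eigenvalue.

Now assume that there is no tangential mode. By Theorem \ref{transfer}, it suffices to find a model with $\Sigma\cap\bH=\varnothing$.

\emph{Case 1: $\varphi$ is not symmetric.} The model has no nodes, and $\fq(s)=\int k|a'|^2$. So $\cS$ is selfadjoint and nonpositive, with kernel spanned by $\rho$. This gives (S).

\emph{Case 2: $\Gamma$ lies on a line.} Then $\varphi$ is symmetric and strictly monotone along the line for $x>0$, so every $x>0$ is a site. Since $\rho$ changes sign, $\cS$ has a positive eigenvalue. If $T$ were an eigenvector of $D$, the eigenfunction would give a tangential mode. So $T$ is not an eigenvector, and we can choose $N$ with $\sigma\ne0$. Here $\kappa=0$.

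Choose $x_1$ so small that the Dirichlet spectrum of $\cS$ on $(-x_1,x_1)$ is negative. Then $a_e(x_1)$ and $a_o(x_1)$ have no zeros in $\bH$ and are positive for $\lambda\ge0$. Use a single node, with $R_+=0$ and $R_-=-K/(\sigma(\lambda-1))$, where $K>0$. We have
\[
\tilde F_i:=K^{-1}(\lambda-1)F_i=\lambda a_i+K^{-1}(\lambda-1)(p_i+\lambda\fm a_i).
\]
For large $|\lambda|$, $\tilde F_i/(\lambda a_i)=1+K^{-1}(2+o(1))\sqrt{\lambda km}$. So the zeros in $\bH$ are bounded independently of $K$. As $K\to\infty$, we have $\tilde F_o/\lambda\to a_o$ and $\tilde F_e\to\lambda a_e$ locally uniformly. The only zero that could lie in $\bH$ is thus the simple zero of $\tilde F_e$ near the origin. It equals
\[
-\frac{w}{Ka_e(x_1)|_{\lambda=0}}+O(K^{-2}),
\]
which is negative for large $K$. At the pole $\lambda=1$ we may take $c=0$, and \eqref{node} forces $a(\pm x_1)=0$. Then $s=0$, and the jump condition gives $z=0$. Together with Lemma \ref{char}, this proves (S).

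\emph{Case 3: $\varphi$ is symmetric and has a curved point.} Suppose that some pair $(x_1,N)$, with $x_1>0$ a curved site and $\kappa\ne0$, is nowhere blind in $\bH$. We use it as the only node. By \eqref{det}, $\det\bM$ has no zeros in $\bH$, and Lemmas \ref{interp} and \ref{char} give (S).

Otherwise, at each curved site $x>0$, the linear functional $N\mapsto\sigma$ on $(D\psi)^\perp$ is a multiple of $N\mapsto\kappa$. Indeed, if it were not, we could choose $N$ with $\sigma=0\ne\kappa$. So all pairs $(x,N)$ are blind at a common value $\lambda(x)\ge0$. By Lemma \ref{blind} there are curved sites $0<x_0<x_1$ with $\lambda(x_0)\ne\lambda(x_1)=:\lambda_1$. Place the auxiliary node at $x_0$ and the main node at $x_1$, with $\kappa_0\kappa\ne0$, and take
\[
R_0(\lambda)=g\,\frac{\lambda_1+K}{\lambda+K},\qquad K>0.
\]
We choose $g$ and $K$ so that condition (b) of Lemma \ref{interp} holds. The zeros of $\det\bM$ in $\bH$ are $\lambda_1$ and possibly
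\[
\lambda_2=-K-\kappa_0g(\lambda_1+K).
\]

The Wronskian of $a_i$ and $a_\infty$ is constant on $(x_0,x_1)$. Hence $\bE(\lambda_1)$ is a positive multiple of $\mathbf u+g\mathbf u'$, where $\mathbf u$ and $\mathbf u'$ have entries $p_i+\lambda\fm a_i$ and $\kappa_0p_i-\lambda\sigma_0a_i$, respectively. These are taken at $x_0-$, divided by $\lambda$ when $i=o$, and evaluated at $\lambda_1$. Their determinant is
\[
\det(\mathbf u,\mathbf u')=w\big(\kappa_0\fm(x_0,\lambda_1)+\sigma_0\big)\ne0.
\]
So the affine line $g\mapsto\mathbf u+g\mathbf u'$ meets every line through the origin but one. We can therefore fix $g$, with $1+\kappa_0g\ne0$, such that both entries of $\bE(\lambda_1)$ have the same strict sign. This vector spans the range of $\bM(\lambda_1)$.

Now take $K$ large. Then $|\lambda_2|$ is large, so both zeros are simple. If $\lambda_2<0$, there is nothing more to check. If $\lambda_2>0$, then at $\lambda=\lambda_2$ both solutions satisfy $y_+=(1+\kappa_0R_0)y_-=0$ at $x_0$. As $\kappa_0\ne0$, they are proportional on $(x_0,x_1)$. The range of $\bM(\lambda_2)$ is thus spanned by $(a_e(x_0),a_o(x_0)/\lambda_2)^\top$, whose entries are positive because $\lambda_2$ is large. This proves (b), and Lemmas \ref{interp} and \ref{char} give (S).
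\end{proof}

\begin{remark}
The exceptional pulses can be written down. By Case 1 they are symmetric, and integrating \eqref{tang} in each component gives
\[
\varphi_i'=c_i\,|a'|^{-1/2}\exp\Big(\frac\lambda{2d_i}\int^x\frac a{a'}\Big),\qquad x>0,
\]
with constants $c_i$. For instance, $a=1/\sinh x$ gives profiles whose components are multiples of $\sech^{r_i}x$, where $d_i(2r_i+1)=\lambda$.
\end{remark}

\section{Pulses and periodic patterns with equal diffusion coefficients}\label{s:equal}

Let $D=dI$. Then $\sigma=0$ at every node. For $\kappa\ne0$ and $R_\pm\in\cR$, the jump condition near $\bH$ is
\begin{equation}\label{flux}
f_+p_+=f_-p_-,\qquad f_\pm=1\mp\kappa R_\pm,
\end{equation}
and $f_\pm$ can be any elements of $1+\cR$.

For a periodic state, all Bloch problems must be stabilized at once. We first stabilize an interval around each zero of $\psi$, and then couple these intervals weakly. In the next two lemmas, $\varphi$ is symmetric and periodic and has a curved point. Fix curved sites $0<x_1<x_2<x_3<x_4<\ell$, each with a vector $N$ such that $\kappa\ne0$.

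\begin{lemma}\label{inner}
The node at $x_1$ can be chosen, with $f_\pm(0)\ne0$, so that the following holds for $\lambda$ near $\bH$ and $c=0$. The model on $(-x_2,x_2)$ has no nonzero solution vanishing at $\pm x_2$. Its solutions of parity $i$ satisfy $p=Y_ia$ at $x_2-$, where $Y_i$ is holomorphic and $Y_o(0)=0\ne Y_e(0)$.
\end{lemma}

\begin{proof}
Let $(a^*,p^*)$ be the solution on $[x_1,x_2]$ that equals $(0,-1)$ at $x_2$. For $\lambda\in\bH$, the number
\[
-p^*\bar a^*(x_1)=\int_{x_1}^{x_2}\big(k|a^{*\prime}|^2+\lambda m|a^*|^2\big)
\]
has positive real part. So $Y^*=-(p^*/a^*)(x_1)$ is holomorphic and nonzero, and $Y^*\sim\sqrt{\lambda km}$ by \eqref{LG}. The matrix with rows $(p_i,Y^*a_i)$, evaluated at $x_1$, has determinant $-wY^*$. Lemma \ref{interp}, with $\mathbf e=(1,1)^\top$, gives $f_\pm\in1+\cR$ such that
\[
F_i:=f_-p_i+f_+Y^*a_i\ne0\quad\text{in }\bH,\qquad i\in\{e,o\}.
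\]
After a small perturbation we have $f_\pm(0)\ne0$.

A solution of parity $i$ that vanishes at $x_2$ equals $c_1a_i$ on $(0,x_1)$ and is a multiple of $a^*$ on $(x_1,x_2)$. The jump condition gives $c_1F_i=0$, so the solution is zero. The solutions of parity $i$ are therefore the multiples of the one with data $(f_+a_i,f_-p_i)$ at $x_1+$. By constancy of the Wronskian, that solution has $a(x_2)=a^*(x_1)F_i\ne0$. At $\lambda=0$, its value of $p(x_2-)$ is $0$ for $i=o$ and $-f_-(0)w$ for $i=e$.
\end{proof}

Exchanging the roles of $0$ and $\ell$, we choose the node at $x_4$ in the same way. Solutions of parity $j$ about $\ell$ then satisfy $p=-\tilde Y_ja$ at $x_3+$, with $\tilde Y_o(0)=0\ne\tilde Y_e(0)$. For small $\delta>0$, we take the remaining two nodes to be
\[
p(x_2+)=\tau p(x_2-),\quad\tau=\delta\,\frac{\lambda+1/Y_e(0)}{1+\delta\lambda},\qquad\quad
p(x_3-)=\tilde\tau p(x_3+),\quad\tilde\tau=\delta\,\frac{\lambda+1/\tilde Y_e(0)}{1+\delta\lambda}.
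\]
Both $\tau$ and $\tilde\tau$ belong to $1+\cR$.

\begin{lemma}\label{per}
For small $\delta$, this model satisfies {\rm(S)}.
\end{lemma}

\begin{proof}
On $\bH$, both $\tau$ and $\tilde\tau$ are within $O(\delta)$ of $\delta\lambda/(1+\delta\lambda)$, which has modulus at most $1$ and nonnegative real part. So for large $|\lambda|$, uniformly in small $\delta$, every node has $f_\pm$ bounded and $|f_++f_-|\ge1/2$. For a Bloch solution with real $\theta$, apply \eqref{LG} and \eqref{flux} at a node where $|a|$ is largest. This shows that $a$ vanishes at all nodes, and then \eqref{LG} shows that the solution is zero. The values of $\lambda$ in (S2) are therefore bounded independently of $\delta$.

Let $(a^i,p^i)$ be the solution on $[x_2,x_3]$ with data $(1,\tau Y_i)$ at $x_2+$, and put
\[
E_{ij}=p^i(x_3)+\tilde\tau\tilde Y_ja^i(x_3),\qquad i,j\in\{e,o\}.
\]
Consider a nonzero Bloch solution with multiplier $\zeta=e^{i\theta}$. On $[x_2,x_3]$ its odd and even parts are $c_oa^o$ and $c_ea^e$. Lemma \ref{inner}, applied at $0$ and at $\ell$, shows that $(c_o,c_e)\ne0$. Since $a(P-x)=\zeta a(-x)$, twice the odd and even parts about $\ell$ are $(1\pm\zeta)c_oa^o+(1\mp\zeta)c_ea^e$. The conditions at $x_3$ are thus
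\[
(1+\zeta)E_{oo}c_o+(1-\zeta)E_{eo}c_e=0,\qquad(1-\zeta)E_{oe}c_o+(1+\zeta)E_{ee}c_e=0.
\]
It follows that $\lambda$ is a zero of
\[
\Delta(\lambda,\theta)=E_{oo}E_{ee}\cos^2(\theta/2)+E_{eo}E_{oe}\sin^2(\theta/2).
\]

As $\delta\to0$, each $E_{ij}$ converges locally uniformly near $\bH$ to the characteristic function of the Neumann problem for $(ka')'=\lambda ma$ on $[x_2,x_3]$. That function vanishes in $\bH$ only at $0$, where it equals $m_*\lambda+O(\lambda^2)$ with $m_*=\int_{x_2}^{x_3}m$. By Rouch\'e's theorem, $\Delta$ has exactly two zeros in a small fixed disc about $0$, and no others in any given bounded part of $\bH$. This holds uniformly for complex $|\theta|\le\pi$.

To locate these zeros, put $\lambda=\delta\xi/m_*$. Then $E_{oo}/\delta\to\xi$ and $E_{ee}/\delta\to\xi+2$, while $E_{eo}/\delta$ and $E_{oe}/\delta$ tend to $\xi+1$. Hence
\[
\delta^{-2}\Delta\to(\xi+1)^2-\cos^2(\theta/2),
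\]
and the two zeros are
\[
\lambda_\pm(\theta)=\frac\delta{m_*}\big(-1\pm\cos(\theta/2)+o(1)\big).
\]
This gives (S2) and (S3), with $\theta_0=1/2$, $d_*=\delta/(8m_*)$ and $r=\delta/(2m_*)$.

It remains to check (S1). Since $E_{oo}(0)=0$, the only zero of $\Delta(\cdot,0)$ in $|\lambda|\le r$ is $0$. Consider a periodic solution at $\lambda=0$. Its even part vanishes because $E_{ee}(0)\ne0$. Its odd part satisfies $p'=cm$ and $p(0)=p(\ell)=0$. By \eqref{flux}, $p(x_2+)$ and $p(x_3-)$ are $O(\delta)c$, whereas their difference is $cm_*$. So $c=0$ and $p=0$, and the solution is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
If $\Gamma$ lies on a line, then \eqref{Lapsi} gives $L(sT)=(\cS s)T$ for every compatible nonlinearity. Since $\rho$ changes sign, $\cS$ has a positive eigenvalue, on $\R$ or with periodic boundary conditions. So $\varphi$ is unstable.

Suppose now that $\varphi$ has a curved point. Near that point, \eqref{tang} forces $a'=0$ and then $a=0$. An eigenfunction of $L$ cannot vanish on an interval, so a pulse has no tangential mode and Theorem \ref{main} applies. A symmetric periodic state is stabilizable by Lemma \ref{per} and Theorem \ref{transfer}.

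For a periodic state that is not symmetric, the model is $(ka')'=m(\lambda a+c)$ with positive periodic coefficients. For real $\theta$ it is selfadjoint and nonpositive, and it has a kernel only when $e^{i\theta}=1$. Its simple top eigenvalue has the standard expansion $-d_*\theta^2+O(\theta^3)$, with $1/d_*=\int_0^Pm\int_0^Pk^{-1}$. So (S) holds if first $r$ and then $\theta_0$ are chosen small, and Theorem \ref{transfer} applies again.
\end{proof}

We finish with the two examples from the introduction.

\begin{corollary}\label{ex}\leavevmode
\begin{itemize}
\item[(i)] Let $D=\diag\{d_1,d_2\}$. If $3d_1=5d_2$, the pulse $(\sech x,\sech^2x)$ is unstable in every system \eqref{RD} of which it is a steady state. Otherwise, and in particular for $D=I$, it is a stable steady state for some polynomial $G$.
\item[(ii)] For $D=I$, the pattern $(\cos x,\cos2x)$ is a stable steady state for some polynomial $G$.
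\end{itemize}
\end{corollary}

\begin{proof}
The two profiles are steady states for the gradient nonlinearities
\[
G_0=\big(d_1(2u_1^3-u_1),\,d_2(6u_2^2-4u_2)\big)\qquad\text{and}\qquad G_0=(u_1,4u_2),
\]
respectively. In (i), the components of a tangential mode must be eigenfunctions of
\[
d_1(\partial_x^2-1+6\sech^2x)\qquad\text{and}\qquad d_2(\partial_x^2-4+12\sech^2x)
\]
with the same positive eigenvalue. The only positive eigenvalues of these operators are $3d_1$ and $5d_2$. When they agree, $-\psi/\sinh x=(\sech^2x,2\sech^3x)$ is a tangential mode. In the remaining cases, Theorems \ref{main} and \ref{equal} provide a stabilizing perturbation $H$.

Each profile lies on a parabola $u_2=Q(u_1)$, with $Q=u_1^2$ or $Q=2u_1^2-1$. Along it, $\nabla H=h(u_1)\,(-Q'(u_1),1)$ for a continuous column vector $h$. Approximate $h$ uniformly by a polynomial $\tilde h$, and take
\[
G=G_0+\big(u_2-Q(u_1)\big)\tilde h(u_1).
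\]
This nonlinearity is compatible, and its linearization is a uniformly small real perturbation of the stable one. The simple eigenvalue stays at $0$ because $\psi$ remains in the kernel. In the periodic case, $\Re\lambda(\theta)$ remains even and its second derivative at $0$ remains negative. The rest of the spectrum stays in the open left half-plane, so stability persists.
\end{proof}

\end{document}
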